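\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tors}{tors}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\normal}{\trianglelefteq}
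\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[$p$-adic approximation along non-normal towers]{On $p$-adic approximation along non-normal towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kionke proved that Betti numbers and torsion orders converge $p$-adically in virtually pro-$p$ towers of normal coverings, and asked for a $p$-adic Farber condition to replace normality. We give a necessary and sufficient condition in terms of double cosets. In a $p$-adic analytic group every chain with trivial intersection satisfies it, and we obtain sharp congruences for the error. The quantitative form of this statement characterizes analytic groups; the qualitative form fails whenever the subgroup growth exceeds the type $n^{\log n}$. We also determine the pro-$p$ groups in which the Betti numbers converge along every convergent sequence of open subgroups.
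\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime and let $G$ be a finitely generated virtually pro-$p$ group. By a \emph{complex over $G$} we mean a connected CW-complex $X$ together with a homomorphism $\phi\colon\pi_1(X)\to G$ whose image is dense. Each open subgroup $H\leq_o G$ determines a finite covering $X_H=\widetilde X/\phi^{-1}(H)$. Throughout, $k$ is $\bbQ$ or $\bbF_\ell$ for a prime $\ell\neq p$, and $R$ is a commutative ring with $p\in R^\times$.

Kionke \cite{Kionke} introduced the $p$-adic Betti numbers $b_j^{[p]}(X;\phi,k)$ and the $p$-adic torsion $t_j^{[p]}(X;\phi,R)$. His Approximation Theorem \cite[Thms.~1.1 and 5.11]{Kionke} says that
\begin{align}
\lim_{n\to\infty} b_j(X_{H_n};k)&=b_j^{[p]}(X;\phi,k),\label{eq:betti}\\
\lim_{n\to\infty}|\tors H^j(X_{H_n};R)|&=t_j^{[p]}(X;\phi,R)\label{eq:torsion}
\end{align}
in $\bbZ_p\cup\{\infty\}$, for every descending chain of open \emph{normal} subgroups $H_n$ with trivial intersection. Farber \cite{Farber} had extended L\"uck's theorem on $L^2$-Betti numbers to suitable non-normal chains, and Kionke asked whether some $p$-adic Farber condition does the same for \eqref{eq:betti} and \eqref{eq:torsion}; see \cite[\S1.6.4]{Kionke}. This article answers that question.

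\subsubsection*{The Approximation Theorem for arbitrary chains}
For analytic groups the normality assumption can simply be deleted.

\begin{theorem}\label{thm:analytic}
Let $X$ be a complex over a compact $p$-adic analytic group $G$. Then \eqref{eq:betti} and \eqref{eq:torsion} hold for every descending chain of open subgroups with trivial intersection.

More precisely, let $U\leq_oG$ be a powerful pro-$p$ subgroup and let $n\geq0$. Every open subgroup $H\leq U^{p^n}$ satisfies
\begin{align*}
b_j(X_H;k)&\equiv b_j^{[p]}(X;\phi,k) &&\bmod\ [k(\zeta_{p^{n+1}}):k]\,\bbZ_p,\\
|\tors H^j(X_H;R)|&\equiv t_j^{[p]}(X;\phi,R) &&\bmod\ p^{n+1}\bbZ_p,
\end{align*}
whenever the right-hand side is finite.
\end{theorem}

Here $\zeta_m$ is a primitive $m$-th root of unity, so the first modulus is $p^n$ for $k=\bbQ$. Both moduli are best possible already for $G=\bbZ_p$ (\S\ref{ex:sharp}). The assumption that $p$ is invertible in the coefficients cannot be removed (\S\ref{ex:coefficients}).

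\subsubsection*{The $p$-adic Farber condition}
Outside the analytic class the theorem breaks down. For the aspherical complex $T^2\vee S^1$ and the pro-$p$ completion of its fundamental group, every $p$-adic integer is the limit of $b_2$ along some chain with trivial intersection (\S\ref{ex:wedge}). These chains satisfy Farber's original condition, so a different one is needed.

Let $G$ be a pro-$p$ group. For closed subgroups $H,H'$ we put
\[
\delta_G(H,H')=\sup_{K\leq_oG}\Bigl|\,|H\backslash G/K|-|H'\backslash G/K|\,\Bigr|_p,
\qquad \delta_G(H)=\delta_G(H,\{1\}).
\]
We call a sequence of open subgroups $(H_n)$ a \emph{$p$-adic Farber sequence} if $\delta_G(H_n)\to0$. In other words, $|H_n\backslash G/K|$ tends to $|G:K|$ in $\bbZ_p$, uniformly in $K$.

\begin{theorem}\label{thm:farber}
Let $G$ be a finitely generated pro-$p$ group.

(a) For every $H\leq_oG$ we have
\[
\max_{X,j}\ \bigl|b_j(X_H;\bbQ)-b_j^{[p]}(X;\phi,\bbQ)\bigr|_p=\delta_G(H),
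\]
where $X$ runs through the finite complexes over $G$.

(b) A sequence of open subgroups is a $p$-adic Farber sequence if and only if \eqref{eq:betti} holds with $k=\bbQ$ for all $j$ and all complexes over $G$, finite or not. In this case \eqref{eq:betti} holds for all $k$, and \eqref{eq:torsion} holds for all $R$ (after squaring both sides if $p=2$).
\end{theorem}

\subsubsection*{The role of analytic groups}
Write $\Phi^n(G)$ for the Frattini series. For open normal subgroups $H\leq\Phi^n(G)$ of any finitely generated pro-$p$ group, the error in the rational Betti numbers is divisible by $p^n$; see the proof of \cite[Thm.~7.7]{Kionke}. An estimate of this kind for all open subgroups is a distinguishing feature of analytic groups.

\begin{theorem}\label{thm:converse}
Let $G$ be a finitely generated pro-$p$ group.

(a) The group $G$ is $p$-adic analytic if and only if there is a constant $c$ such that
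\[
b_j(X_H;\bbQ)\equiv b_j^{[p]}(X;\phi,\bbQ)\bmod p^n
\]
for all $j$ and $n$, all $K\leq_oG$, all finite complexes $X$ over $K$ and all open subgroups $H\leq\Phi^{n+c}(K)$.

(b) Suppose that every descending chain of open subgroups with trivial intersection is a $p$-adic Farber sequence. Then there is a constant $C$ such that $G$ has at most $p^{Cn^2}$ subgroups of index $p^n$, for all $n$.
\end{theorem}

Shalev \cite{ShalevGrowth} proved that $G$ is analytic if the bound in (b) holds for large $n$ with some $C<1/8$. Up to the value of $C$, the subgroup growth $p^{Cn^2}$ is therefore the threshold for approximation along all chains.

\subsubsection*{Chains with non-trivial intersection}
For closed subgroups we write $H_n\to T$ if, for each $N\normal_oG$, the equality $H_nN=TN$ holds for almost all $n$. This is convergence in the Chabauty topology. A descending chain converges to its intersection.

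\begin{theorem}\label{thm:chabauty}
Let $G$ be a finitely generated pro-$p$ group.

(a) Suppose that $G$ is $p$-adic analytic with Lie algebra $\fg$. Let $T$ be a closed subgroup with Lie algebra $\ft$, and assume that no element of $\ft$ has an eigenvalue in $\bbQ_p^\times$ on $\fg/\ft$. Let $H_n\to T$ be open subgroups and let $X$ be a complex over $G$. If $b_j^{[p]}(X;\phi,k)$ is finite, then $b_j(X_{H_n};k)$ converges in $\bbZ_p$, and the limit is the same for all sequences tending to $T$. The analogous assertion holds for the torsion orders (for their squares if $p=2$).

(b) The following are equivalent.
\begin{enumerate}
\item[(i)] The numbers $b_j(X_{H_n};\bbQ)$ converge in $\bbZ_p$ for every convergent sequence of open subgroups, whenever $X$ is a complex over $G$ with $b_j^{[p]}(X;\phi,\bbQ)$ finite.
\item[(ii)] $G$ is $p$-adic analytic and its Lie algebra has no non-abelian subalgebra of dimension two.
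\end{enumerate}
\end{theorem}

Part (a) applies to unipotent subgroups $T$ of linear groups over $\bbZ_p$, and hence to congruence towers of type $\Gamma_1(p^n)$.

\subsubsection*{Comparison with earlier work}
After \cite{Kionke}, Ueki and Yoshizaki \cite{UY} studied $p$-adic limits in $\bbZ_p$-towers. Ozaki \cite{Ozaki} proved convergence of the prime-to-$p$ parts of class numbers in finitely generated pro-$p$ extensions, with an explicit congruence. These results concern normal layers. Proposition~\ref{prop:powerful} removes this restriction from Ozaki's theorem when the Galois group is analytic.

Two of our arguments have close predecessors. The proof of Theorem~\ref{thm:chabauty} adapts the class counting and the compactness argument which Jaikin-Zapirain and Tent \cite[\S\S2, 4]{JT} used to describe pro-$2$ groups with finitely many real characters. Lemma~\ref{lem:count} combines Turaev's count of lifts of surface group homomorphisms \cite{Turaev} with Yamagishi's formula for Demushkin groups \cite{Yamagishi}.

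\subsection{Outlook and open problems}
Our results leave one case of the converse to Theorem~\ref{thm:analytic} undecided. \emph{Is there a non-analytic pro-$p$ group in which every chain with trivial intersection is a $p$-adic Farber sequence?} A finitely generated example would have subgroup growth of type $n^{\log n}$. The standard group of this type, the first congruence subgroup of $\SL_2(\bbF_p[\![t]\!])$ for odd $p$, is not an example (\S\ref{ex:SL2}). We also do not know whether finite complexes suffice to test the condition in Theorem~\ref{thm:farber}\,(b).

\subsection*{Organization of the article}
\subsubsection*{Section \ref{sec:prelim}: Preliminaries and notation}
We state the results quoted later and realize modules as homology groups.
\subsubsection*{Section \ref{sec:distance}: The $p$-adic distance function}
We express $\delta_G$ through representations and prove Theorem~\ref{thm:farber}.
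\subsubsection*{Section \ref{sec:analytic}: $p$-adic analytic towers}
This section contains the proofs of Theorems~\ref{thm:analytic} and~\ref{thm:chabauty}.
\subsubsection*{Section \ref{sec:examples}: Examples}
We test the moduli and the hypotheses of Theorem~\ref{thm:analytic}.
\subsubsection*{Section \ref{sec:converse}: The converse question}
We prove Theorem~\ref{thm:converse}.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{}
Representations of profinite groups are assumed to be smooth. A representation $V$ is admissible if $V^H$ has finite dimension for every open $H$. We write $d(G)$ for the minimal number of topological generators, and $[a,b]=aba^{-1}b^{-1}$. The closed subgroups of a finitely generated profinite group form a compact metrizable space in the Chabauty topology.

\subsection{Cohomology of coverings}\label{par:cohomology}
Let $X$ be a complex over $G$. Consider the smooth $G$-modules
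\[
V=\varinjlim_{N\normal_oG}H^j(X_N;k),\qquad M=\tors\varinjlim_{N\normal_oG}H^j(X_N;R).
\]
By \cite[Lemma 5.3\,(a)]{Kionke}, every open pro-$p$ subgroup $H$, normal or not, satisfies
\[
V^H\cong H^j(X_H;k),\qquad M^H\cong\tors H^j(X_H;R).
\]
The number $b_j^{[p]}(X;\phi,k)$ is finite exactly if $V$ is admissible. Likewise $t_j^{[p]}(X;\phi,R)$ is finite exactly if all $M^H$ are finite, and their orders are then prime to $p$. If one of the invariants is infinite, so is the corresponding invariant of $X_H$ for all sufficiently small $H$. In that case \eqref{eq:betti}, respectively \eqref{eq:torsion}, holds trivially whenever $H_n\to\{1\}$.

Our convergence proofs use only these facts and Kionke's theorem. They therefore apply equally to the more general spaces and pairs in \cite[Thm.~5.11]{Kionke}.

\subsection{Characters of $p$-groups}\label{par:characters}
Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Let $F=\bbQ(\zeta_q)$, and let $E$ be the field generated by all $p$-power roots of unity. The group $\Gal(E/F)\cong1+q\bbZ_p$ is topologically generated by $\sigma\colon\zeta\mapsto\zeta^{1+q}$. For a pro-$p$ group $G$, let $\Irr^\sigma(G)$ be the set of irreducible complex characters with values in $F$. The following facts hold for finite $p$-groups.
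\begin{enumerate}
\item[(R1)] Every rational representation is an integral linear combination of permutation representations in the representation ring (Ritter \cite{Ritter}, Segal \cite{Segal}).
\item[(R2)] Schur indices over $\bbQ$ are at most $2$, and Schur indices over $F$ equal $1$ (Roquette; see \cite[(10.14)]{Isaacs}).
\item[(R3)] For $e\geq2$, the number of irreducible characters with values in $\bbQ(\zeta_{p^e})$ is the number of conjugacy classes stable under $g\mapsto g^{1+p^e}$ (Brauer's permutation lemma \cite[(6.32)]{Isaacs}).
\end{enumerate}

\subsection{Analytic pro-$p$ groups}\label{par:analytic}
We use the following results from \cite{DDMS}.
\begin{enumerate}
\item[(A1)] A finitely generated pro-$p$ group is $p$-adic analytic if and only if it has finite rank, and if and only if it has an open powerful subgroup. If $d(N)\leq r$ for all its open normal subgroups $N$, it has a powerful normal subgroup of index at most $p^c$, where $c$ depends only on $r$ (Thms.~3.10, 3.13 and Ch.~8).
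\item[(A2)] Let $U$ be finitely generated and powerful, and put $U_i=U^{p^i}$. The groups $U_i=\Phi^i(U)$ form a base of neighbourhoods of $1$. Moreover $[U_i,U_j]\subseteq U_{i+j+1}$ and $U_{i+j}=\{x^{p^j}\mid x\in U_i\}$ (Prop.~1.16, Thm.~3.6).
\item[(A3)] An analytic pro-$p$ group $G$ has a uniform subgroup $U\normal_oG$. Let $L=\log U$ be its Lie lattice. The logarithm maps cosets of $U_i$ to cosets of $p^iL$. For $i\geq n$, the map $v\mapsto\exp(p^iv)$ induces an isomorphism of $G$-modules $L/p^nL\cong U_i/U_{i+n}$ (Ch.~4; see also \cite[\S4]{JT}).
\end{enumerate}

\begin{lemma}[Realization]\label{lem:realization}
Let $\Gamma$ be a finitely generated free group, let $\phi\colon\Gamma\to G$ have dense image, and let $M$ be a $\bbZ[\Gamma]$-module. There is a complex $X$ over $G$ with fundamental group $\Gamma$ such that, for every $H\leq_oG$, the group $H_2(X_H;\bbZ)$ is the module of coinvariants $M_{\phi^{-1}(H)}$. If $M$ is finitely presented, $X$ can be chosen finite.
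\end{lemma}
\begin{proof}
Choose a presentation of $M$. Wedge one $2$-sphere for each generator onto a finite graph with fundamental group $\Gamma$. The second homotopy group of the result is the free $\bbZ[\Gamma]$-module on these spheres, so we can attach one $3$-cell along each relation. In the cellular chain complex of $\widetilde X$ we have $\partial_2=0$ and $\operatorname{coker}\partial_3=M$. The claim follows because taking coinvariants is right exact.
\end{proof}

If $M$ is a smooth rational representation $V$ of $G$, we obtain $b_2(X_H;\bbQ)=\dim V^H$. If $M=\bbZ[G/K]$ with $K$ open, we obtain a finite complex with $b_2(X_H;\bbQ)=|H\backslash G/K|$.

\section{The $p$-adic distance function}\label{sec:distance}
In this section $G$ is a finitely generated pro-$p$ group. The function $\delta_G$ is symmetric and satisfies the ultrametric inequality.

\begin{lemma}\label{lem:distance}
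Let $H,H'$ be closed subgroups and put $\delta=\delta_G(H,H')$. For a finite dimensional representation $V$ put $D(V)=\dim V^H-\dim V^{H'}$.

(a) The number $\delta$ is the maximum of $|D(V)|_p$ over all finite dimensional rational representations, and it is attained at an irreducible one.

(b) There is a constant $C$, depending only on $p$ and $\ell$, such that $|D(V)|_p\leq C\delta$ for all finite dimensional representations over $\bbF_\ell$.

(c) Let $M$ be a finite $G$-module of order prime to $p$, and let $\delta\leq p^{-r}$ with $r\geq0$. If $p$ is odd, then $|M^H|\equiv|M^{H'}|\bmod p^{r+1}$. If $p=2$, then $|M^H|\equiv\pm|M^{H'}|\bmod 2^r$.
\end{lemma}
\begin{proof}
(a) We have $\dim\bbQ[G/K]^H=|H\backslash G/K|$, and $D$ is additive. Now apply (R1).

(b) The Brauer character $\beta$ of $V$ is an ordinary character of a finite quotient of $G$, and $\dim V^H=\langle\beta_{|H},1\rangle$. For $u\in\bbZ_p^\times$, the Galois conjugate $\beta^u(g)=\beta(g^u)$ gives the same inner product. The Frobenius map permutes the eigenvalues of $g$, so $\beta^\ell=\beta$.

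Let $\Lambda$ be the closed subgroup of $\bbZ_p^\times$ generated by $\ell$. It is infinite and thus has finite index $a$. The character $\sum_{u\in\bbZ_p^\times/\Lambda}\beta^u$ takes rational values. By (R2), twice this character is afforded over $\bbQ$. Hence (a) gives
\begin{equation}\label{eq:2aD}
|2aD(V)|_p\leq\delta.
\end{equation}

(c) Taking invariants is exact, so we may assume that $M$ is a vector space over $\bbF_\ell$. Then $|M^H|/|M^{H'}|=\ell^D$ with $D=D(M)$.

Let $p$ be odd. The group $\bbZ_p^\times$ is procyclic, so $\ell$ is an $a$-th power in it. By \eqref{eq:2aD} we can write $\ell^D=v^{p^r}$ with $v\in\bbZ_p^\times$. Counting orbits gives $|M^H|\equiv|M|\equiv|M^{H'}|\bmod p$. Thus $v\equiv1\bmod p$ and $\ell^D\equiv1\bmod p^{r+1}$.

Let $p=2$ and write $\ell=\pm5^b$ with $b\in\bbZ_2$. The group $\pm\Lambda$ has index $|b|_2^{-1}$, and $-1\notin\Lambda$ because $\Lambda\cong\bbZ_2$. So $a=2|b|_2^{-1}$, and \eqref{eq:2aD} says that $2^r$ divides $4bD$. It follows that $5^{bD}\equiv1\bmod2^r$.
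\end{proof}

\subsection{Proof of Theorem \ref{thm:farber}}
Take $V$ and $M$ as in \S\ref{par:cohomology}, and assume that the invariant in question is finite. Let $N\normal_oG$ be contained in $H$. We apply Lemma~\ref{lem:distance} with $H'=\{1\}$ to $V^N$ or $M^N$, and let $N$ run through a normal chain with trivial intersection. By Kionke's theorem, the estimates of the lemma pass to the difference between the invariant of $X_H$ and the $p$-adic invariant. This proves the inequality $\leq$ in (a). The finite complexes which realize the modules $\bbZ[G/K]$ give equality.

For (b), observe that if $H\not\subseteq N\normal_oG$, then
\begin{equation}\label{eq:not-contained}
\bigl|\,|H\backslash G/N|-|G:N|\,\bigr|_p=|G:HN|^{-1}>|G:N|^{-1}.
\end{equation}
So a $p$-adic Farber sequence tends to $\{1\}$. This settles the case of infinite invariants, and the estimates above settle the finite case.

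Conversely, assume that \eqref{eq:betti} holds with $k=\bbQ$ for all complexes. Realizing $\bbZ[G/N]$ and using \eqref{eq:not-contained}, we see that $H_n\to\{1\}$. Suppose that, after passing to a subsequence, $\delta_G(H_n)\geq\epsilon>0$ for all $n$. Choose irreducible rational representations $S_n$ with
\[
|\dim S_n-\dim S_n^{H_n}|_p\geq\epsilon.
\]
After passing to a further subsequence, there are open normal subgroups $N_n$ with $H_{n+1}\subseteq N_n\subseteq H_n\cap\ker S_n$. They form a chain with trivial intersection. For $m>n$, the group $N_n\supseteq H_m$ acts non-trivially on $S_m$, so $S_m^{N_n}=0$. Thus $V=\bigoplus_mS_m$ is admissible, and
\[
V^{N_n}=\bigoplus_{m\leq n}S_m,\qquad V^{H_n}=S_n^{H_n}\oplus\bigoplus_{m<n}S_m.
\]
Let $X$ realize $V$. Then $b_2(X_{N_n};\bbQ)$ and $b_2(X_{H_n};\bbQ)$ have $p$-adic distance at least $\epsilon$. But both tend to $b_2^{[p]}(X;\phi,\bbQ)$, a contradiction.\qed

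\medskip
The next lemma is our tool for finding small subgroups $H$ with $\delta_G(H)$ large. Let $N\normal_oG$. We call $\theta\in\Irr^\sigma(N)$ \emph{good} if it is non-trivial and extends to an $F$-valued character of its inertia group in $G$.

\begin{lemma}\label{lem:good}
If $N$ has a good character, then $\delta_G(H)\geq p^{-2}$ for some $H\leq_oN$. Consequently, if arbitrarily small open normal subgroups have good characters, then some descending chain with trivial intersection is not a $p$-adic Farber sequence.
\end{lemma}
\begin{proof}
Induce the extension of a good character $\theta$ to $G$. By Clifford theory, the result is a character $\chi\in\Irr^\sigma(G)$ whose restriction to $N$ is multiplicity free and contains $\theta$. By (R2), $\chi$ and $\theta$ are afforded by representations $V$ and $W$ over $F$. We regard these as rational representations. With $f=[F:\bbQ]$ we get
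\[
\dim_\bbQ\Hom_N(W,V)=f\sum_{\tau\in\Gal(F/\bbQ)}\langle\chi_{|N},\theta^\tau\rangle=fa,\qquad1\leq a\leq f.
\]
Since $f=p-1$ for odd $p$ and $f=2$ for $p=2$, we have $|fa|_p\geq p^{-2}$.

By (R1), write $[W]=\sum_Hc_H[\bbQ[N/H]]$ with $c_H\in\bbZ$. Then $\sum_Hc_H=\dim W^N=0$, and therefore
\[
fa=\sum_Hc_H(\dim V^H-\dim V).
\]
Lemma~\ref{lem:distance}\,(a) now gives the first assertion. For the second, choose the subgroups $H$ recursively, each time starting from a sufficiently small $N$ inside the previous one.
\end{proof}

\section{$p$-adic analytic towers}\label{sec:analytic}
A small subgroup $H$ need not be normal. On a given irreducible representation, however, it commutes with a subgroup which contains elements of large order. The following proposition exploits this.

\begin{proposition}\label{prop:powerful}
Let $U$ be a finitely generated powerful pro-$p$ group and let $H\leq U_n$ be a closed subgroup.

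(a) For every finite dimensional $k$-representation $V$ of $U$, the number $\dim V-\dim V^H$ is divisible by $f=[k(\zeta_{p^{n+1}}):k]$.

(b) Every finite $U$-module $M$ of order prime to $p$ satisfies $|M|\equiv|M^H|\bmod p^{n+1}$.
\end{proposition}
\begin{proof}
(a) We may assume that $V$ is irreducible and that $U_n$ acts non-trivially. Choose $m\geq n$ such that $U_{m+1}$ acts trivially and $U_m$ does not. Then $V^{U_m}=0$. By (A2),
\[
[U_{m-n},H]\subseteq[U_{m-n},U_n]\subseteq U_{m+1}.
\]
Hence both $V$ and $V^H$ are stable under $U_{m-n}$. It suffices to show that $f$ divides the dimension of every irreducible $U_{m-n}$-subrepresentation $W\subseteq V$.

Some $z\in U_m$ acts non-trivially on $W$. Modulo $U_{m+1}$ the element $z$ is central of order $p$, so $W^z=0$. By (A2) we have $z=x^{p^n}$ with $x\in U_{m-n}$. On $W$ the operator $x^{p^{n+1}}-1$ vanishes and $x^{p^n}-1$ is invertible. So $x$ is annihilated by the $p^{n+1}$-th cyclotomic polynomial. All irreducible factors of this polynomial over $k$ have degree $f$, and hence $f$ divides $\dim W$.

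(b) By exactness we may assume that $M$ is a vector space over $\bbF_\ell$. For $k=\bbF_\ell$, the number $f$ is the order of $\ell$ modulo $p^{n+1}$. So (a) gives $|M|/|M^H|\equiv1\bmod p^{n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:analytic}}
Take $V$ and $M$ from \S\ref{par:cohomology}. Apply Proposition~\ref{prop:powerful} to $V^N$ and $M^N$, where $N\normal_oG$ is contained in $H$. It shows that the invariants of $X_H$ and $X_N$ satisfy the stated congruences. Letting $N$ shrink and using Kionke's theorem, we obtain the congruences of the theorem. By compactness, a descending chain with trivial intersection eventually lies in each $U_n$. This proves \eqref{eq:betti} and \eqref{eq:torsion}.\qed

\begin{proposition}\label{prop:continuity}
Let $G$ and $T$ be as in Theorem~\ref{thm:chabauty}\,(a). Then $\delta_G(H,T)\to0$ as $H\to T$.
\end{proposition}
\begin{proof}
Choose $U$ and $L$ as in (A3). The set $\log(T\cap U)$ spans $\ft$. Fix $r\geq0$ and put $u=(1+q)^{p^r}$.

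\medskip
\emph{Step 1:} There is an $n\geq1$ such that no surjection $\xi\colon L\to\bbZ/p^n\bbZ$ which vanishes on $\log(T\cap U)$ satisfies $\xi\circ\Ad(t)=u\xi$ for some $t\in T$.

Otherwise we have such a pair $(\xi,t)$ for every $n$. The group $T$ and the set of linear surjections $L\to\bbZ_p$ are compact. Lifting and passing to a limit, we find $t\in T$ and a non-zero linear form $\xi$ on $\fg/\ft$ with $\xi\circ\Ad(t)=u\xi$. Put $a=|G:U|$ and $y=\log(t^a)\in\ft$. Then $\xi\circ\exp(s\ad y)=u^{as}\xi$ for all $s\in\bbZ_p$. Differentiating, we see that $y$ has the eigenvalue $a\log u\neq0$ on $\fg/\ft$. This contradicts the hypothesis.

\medskip
\emph{Step 2:} Let $H$ be a closed subgroup with $HU_n=TU_n$. Let $S$ be an irreducible rational representation of $G$ on which $U_{2n}$ acts non-trivially. Then $p^r$ divides $\dim S^H$.

Let $m>2n$ be minimal such that $U_m$ acts trivially. We decompose $E\otimes S=\bigoplus_\xi S_\xi$ into eigenspaces for the abelian group $U_{m-n}/U_m\cong L/p^nL$. The eigenspaces are indexed by homomorphisms $\xi\colon L\to\bbZ/p^n\bbZ$. Only surjective $\xi$ occur, since $S^{U_{m-1}}=0$. For an $H$-orbit $\Omega$ of such homomorphisms, put $S_\Omega=\bigoplus_{\xi\in\Omega}S_\xi$. Then
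\begin{equation}\label{eq:orbits}
\dim S^H=\sum_\Omega\dim_E(S_\Omega)^H.
\end{equation}
The Galois group $1+q\bbZ_p$ acts semilinearly on $E\otimes S$ and commutes with $G$. Its element $v$ maps $S_\Omega$ onto $S_{v\Omega}$, so these spaces contribute equally to \eqref{eq:orbits}.

Suppose that $(S_\Omega)^H\neq0$. Then some $\xi\in\Omega$ is trivial on $H\cap U_{m-n}$. Given $t\in T\cap U$, choose $h\in H\cap tU_n$. The element $h^{p^{m-n}}\in H\cap U_{m-n}$ corresponds to $\log h\equiv\log t$ in $L/p^nL$. Hence $\xi$ vanishes on $\log(T\cap U)$. Moreover, $U_n$ acts trivially on $U_{m-n}/U_m$, so $\Omega$ is the $T$-orbit of $\xi$. Step 1 shows that $u\Omega\neq\Omega$. The length of the Galois orbit of $\Omega$ is therefore divisible by $p^r$, and so is the sum \eqref{eq:orbits}.

\medskip
Now let $HU_{2n}=TU_{2n}$ and let $S$ be any irreducible rational representation. If $U_{2n}$ acts trivially, then $S^H=S^T$. Otherwise $p^r$ divides both $\dim S^H$ and $\dim S^T$. By Lemma~\ref{lem:distance}\,(a), $\delta_G(H,T)\leq p^{-r}$.
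\end{proof}

\subsection{Proof of Theorem \ref{thm:chabauty}}
(a) By Proposition~\ref{prop:continuity}, $\delta_G(H_n,H_m)\to0$ as $n,m\to\infty$. Apply Lemma~\ref{lem:distance} to $V^N$ and $M^N$, with $N\normal_oG$ inside $H_n\cap H_m$. It shows that the sequences in question are Cauchy. Interleaving two sequences shows that their limits agree.

(b) Assume (ii). If some $y\in\fg$ had an eigenvalue $c\in\bbQ_p^\times$ on a quotient of $\fg$, there would be $x\neq0$ with $[y,x]=cx$, which (ii) forbids. So (a) applies to every closed subgroup, and (i) follows.

Now assume that (ii) fails. We claim that, for some $e\geq2$, infinitely many irreducible characters of $G$ take values in $\bbQ(\zeta_{p^e})$. By (R3) we need finite quotients with arbitrarily many classes stable under $g\mapsto g^{1+p^e}$.

If $G$ is not analytic, then $d(N)$ is unbounded for $N\normal_oG$, by (A1). A chief series of $G/\Phi(N)$ shows that $N/\Phi(N)$ contains at least $d(N)$ classes of elements of order $p$, and all of these are stable.

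If $G$ is analytic, choose $x\neq0$ in $L$ and $y\in\fg$ with $[y,x]=x$. For large $e$, the element $\exp(\log(1+p^e)\,y)$ lies in $U$ and conjugates $g=\exp(x)$ to $g^{1+p^e}$. So the classes of all powers $g^{p^i}$ are stable. Since $g$ has infinite order, these powers have arbitrarily many different orders in suitable finite quotients. This proves the claim.

By (R2) we obtain infinitely many irreducible rational representations $S$ with $\dim\End_G(S)\leq4p^e$. Writing $[S]=\sum_Hc_H[\bbQ[G/H]]$ by (R1), we have $\dim\End_G(S)=\sum_Hc_H\dim S^H$. So for each such $S$ there is an open $H$ with $|\dim S^H|_p\geq\epsilon=(4p^e)^{-1}$.

Recursively choose such pairs $(S_i,H_i)$ and a descending chain of open normal subgroups $N_i$ with trivial intersection, such that
\[
S_i^{N_i}=0\qquad\text{and}\qquad N_{i+1}\subseteq H_i\cap\ker S_i.
\]
Then $V=\bigoplus_iS_i$ is admissible and $\dim V^{H_i}-\dim V^{H_iN_i}=\dim S_i^{H_i}$. Along a subsequence the groups $H_i$ converge to some $T$, and so do the groups $H_iN_i$. Interleaving them and realizing $V$ by Lemma~\ref{lem:realization}, we see that (i) fails.\qed

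\section{Examples}\label{sec:examples}

\subsection{The moduli are sharp}\label{ex:sharp}
Let $\Gamma=\bbZ$, $G=U=\bbZ_p$ and $H=p^n\bbZ_p$. Realize the module $\bbZ[\zeta_{p^{n+1}}]$ if $k=\bbQ$, and the module $\bbF_\ell(\zeta_{p^{n+1}})$ if $k=\bbF_\ell$, with the generator of $\Gamma$ acting by $\zeta_{p^{n+1}}$. The resulting finite complex satisfies
\[
b_2(X_H;k)=0,\qquad b_2^{[p]}(X;\phi,k)=[k(\zeta_{p^{n+1}}):k].
\]
Now take a prime $\ell\equiv1+p^{n+1}\bmod p^{n+2}$ in the second construction. Then $H^3(X_H;\bbZ[1/p])$ is torsion-free, whereas $t_3^{[p]}(X;\phi,\bbZ[1/p])=\ell$.

\subsection{Every limit occurs}\label{ex:wedge}
Let $X=T^2\vee S^1$, and let $G$ be the pro-$p$ completion of the residually-$p$ group $\Gamma=\bbZ^2*\bbZ$. The number $b_2(X_H;k)$ counts the tori in $X_H$. For $N\normal_oG$ it is a power $s(N)$ of $p$. It tends to infinity as $N$ shrinks, because $G$ has a quotient $\bbZ_p$ in which $\bbZ^2$ dies. Hence $b_2^{[p]}(X;\phi,k)=0$.

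Let $(z_n)$ be any sequence in $\bbZ_p$. We construct a descending chain with trivial intersection such that
\[
b_2(X_{H_n};k)\equiv z_n\bmod p^n.
\]
Put $H_0=G$. Given $H_{n-1}$, choose an open normal subgroup $N\subseteq H_{n-1}\cap\Phi^n(G)$ with $s=s(N)\geq p^n$. Choose $0\leq a<p^n$ with $(p-1)a\equiv z_n\bmod p^n$. The group $\pi_1(X_N)$ is the free product of a free group and the fundamental groups of the $s$ tori. So it has an epimorphism onto $\bbZ/p\bbZ$ which is trivial on exactly $a$ tori. The core of its kernel has $p$-power index in $\Gamma$, so the kernel corresponds to an open subgroup $H_n\leq N$. The covering $X_{H_n}$ contains $s+(p-1)a$ tori, as required.

Each non-trivial element of $\Gamma$ acts without fixed points on $G/H_n$ for large $n$. So this chain is a Farber chain in the classical sense.

\subsection{Linear groups in characteristic $p$}\label{ex:SL2}
Let $p$ be odd and $\calO=\bbF_p[\![t]\!]$. Let $G_m$ be the principal congruence subgroup of level $t^m$ in $\SL_2(\calO)$, and put $G=G_1$. This group has at most $p^{n(n+5)/2}$ subgroups of index $p^n$ by \cite{BG}. We show that $G_m$ has a good character whenever $p\nmid2m-1$. By Lemma~\ref{lem:good} and Theorem~\ref{thm:farber}, approximation then fails along some chain with trivial intersection.

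The element $1+t^{2m-1}$ is not a $p$-th power in $(1+t\calO)/(1+t^{2m}\calO)$. Choose a character $\mu$ of order $p$ of this group which is non-trivial on that element. Let $I\leq G$ consist of the matrices which are diagonal modulo $t^m$. Then $g\mapsto\mu(g_{11})$ is a character of $I$. Its restriction to $G_m$ is
\[
\theta(1+t^mY)=\psi(\tr(eY)),\qquad e=\operatorname{diag}(1,0),\quad\psi(a)=\mu(1+t^ma).
\]
Modulo $t^m$, the matrix $Y$ runs through all matrices of trace zero. The character $\psi$ is non-trivial on every non-zero ideal of $\calO/t^m\calO$. So if $g\in G$ fixes $\theta$, then $g^{-1}eg\equiv e+c\bmod t^m$ for a scalar $c\in t\calO$. This matrix is idempotent, which forces $c^2\equiv c$ and thus $c\equiv0$. Hence $g\in I$. So $I$ is the inertia group of $\theta$, and $\theta$ is good.

\subsection{The coefficients $\bbF_p$ and $\bbZ$}\label{ex:coefficients}
Let $x,y$ be the standard generators of $\pi_1(T^2)=\bbZ^2$ and let $G=\bbZ_p^2$. Form $X$ by attaching a $3$-cell to $T^2\vee S^2$ along $(x-1)(y-1)\in\bbZ[\bbZ^2]=\pi_2(T^2\vee S^2)$. For a subgroup $L\leq\bbZ^2$ of finite index, the corresponding covering has $H_1=\bbZ^2$ and $H_2=\bbZ\oplus M_L$, where
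\[
M_L=\bbZ[\bbZ^2/L]/\bigl((x-1)(y-1)\bigr).
\]
The group $\Hom(M_L,\bbQ/\bbZ)$ consists of the $L$-periodic functions $f(i,j)=u(i)+v(j)$ on $\bbZ^2$. For $(a,b)\in L$, the difference
\[
h(a,b)=u(i+a)-u(i)=v(j)-v(j+b)
\]
is independent of $i$ and $j$. It defines a homomorphism $h\colon L/L_0\to\bbQ/\bbZ$, where $L_0$ is generated by the intersections of $L$ with the two axes. Every such $h$ occurs. If the projections of $L$ to the axes have indices $s$ and $s'$, the functions with $h=0$ form a group $(\bbQ/\bbZ)^{s+s'-1}$. Hence $M_L\cong\bbZ^{s+s'-1}\oplus L/L_0$.

Put $L'=\{(a,b)\mid a\equiv b\bmod p\}$ and consider the chain $\bbZ^2\supset L'\supset p\bbZ^2\supset pL'\supset\cdots$. The second Betti number over $\bbF_p$ alternates between $2p^n$ and $2p^n+1$. The order of the torsion in $H^3(\,\cdot\,;\bbZ)$ alternates between $1$ and $p$. Neither sequence converges in $\bbZ_p$.

\section{The converse question}\label{sec:converse}

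\subsection{Proof of Theorem \ref{thm:converse}\,(a)}
Let $G$ be analytic. By (A1) there is a constant $c$ such that every $K\leq_oG$ has a powerful normal subgroup $U$ of index at most $p^c$. Then $\Phi^{n+c}(K)\subseteq\Phi^n(U)=U^{p^n}$, and Theorem~\ref{thm:analytic} applies.

Now let $G$ be non-analytic. By Theorem~\ref{thm:farber}\,(a) it suffices to find, for every $c$, open subgroups $K\leq G$ and $H\leq\Phi^c(K)$ with $\delta_K(H)=1$. Shalev \cite{ShalevWreath} proved that a finitely generated non-analytic pro-$p$ group has sections $K_0/K_1\cong W=C_p\wr C_{p^m}$ with $m$ arbitrarily large. Take $m\geq c+2$. Choose $N\normal_oG$ with $N\cap K_0\subseteq K_1$. Then the open subgroup $K=K_0N$ maps onto $W$, and $\Phi^c(K)$ maps onto $\Phi^c(W)$. We may therefore work in $W$.

Write $W=A\rtimes\langle g\rangle$, where the base group $A$ has coordinate functions $\lambda_i$ for $i\in\bbZ/p^m\bbZ$. Let $t$ be the operator $g-1$ on $A$. We have
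\[
[g^{p^i},t^{p^i}A]=t^{2p^i}A\supseteq t^{p^{i+1}}A.
\]
By induction, $\Phi^c(W)$ contains $B=t^{p^c}A=(g^{p^c}-1)A$. Put $H=B\cap\ker\lambda_0$.

If $\lambda_i$ vanishes on $H$, then some form $\lambda_i-a\lambda_0$ with $a\in\bbF_p$ vanishes on $B$, and so it is invariant under $g^{p^c}$. A non-zero invariant form involves at least $p^2$ coordinates. Hence $i=0$.

Let $A$ act on $\bbQ(\zeta_p)$ through $\lambda_0$, and let $V$ be the induced representation of $W$. Then $\dim V=(p-1)p^m$ and $\dim V^H=p-1$. Lemma~\ref{lem:distance}\,(a) gives $\delta_W(H)=1$.\qed

\subsection{An obstruction to extending characters}\label{par:obstruction}
For part (b) we show that a subgroup with many $F$-valued characters has a good one. We first work with finite $p$-groups $N\normal I$, and put $Q=I/N$.

Let $\theta$ be an $I$-invariant irreducible character of $N$, afforded by a representation $\rho$ of degree $d$. For each $x$ in a transversal of $N$ containing $1$, choose a matrix $P(x)$ with $P(x)\rho(n)P(x)^{-1}=\rho(xnx^{-1})$, where $P(1)=1$. Put $P(nx)=\rho(n)P(x)$. By Schur's lemma, $P$ is a projective representation of $I$ which extends $\rho$, and its cocycle depends only on cosets of $N$.

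The representation $\rho$ extends to a representation $\tilde\rho$ of $\langle x\rangle N$, since the quotient is cyclic \cite[(11.22)]{Isaacs}. On the coset $xN$ we have $P=c\tilde\rho$ for a scalar $c$.

Suppose that $\theta\in\Irr^\sigma(N)$. Then we normalize $P$ as follows. By (R2) we can take $\rho$ and $P$ over $F$, and $\tilde\rho$ over $E$. Since $c^{|I|}=P(x)^{|I|}$ lies in $F$, the quotient $\sigma(c)/c$ is a $p$-power root of unity. It thus equals $\zeta^q=\sigma(\zeta)/\zeta$ for another such root $\zeta$. So $c/\zeta\in F$, and after rescaling $P(x)$ we have $c=\zeta$. Now every $P(x)$ is a matrix over $F$ of $p$-power order. The degree $d$ is a power of $p$, so taking determinants shows that the values of the cocycle are $p$-power roots of unity in $F$. These form the group $\mu_q$.

Let $\sF$ be the free group on the set $Q$, and let $\sR$ be the kernel of $\sF\to Q$. Lift this map to a homomorphism $\iota\colon\sF\to I$. Let $\widehat P$ be the representation of $\sF$ which agrees with $P\circ\iota$ on the free generators. Then
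\[
P(\iota w)=\epsilon_\theta(w)\widehat P(w)\qquad\text{with }\epsilon_\theta(w)\in\mu_q
\]
for all $w\in\sF$. The restriction of $\epsilon_\theta$ to $\sR$ is a homomorphism, because $P\circ\iota=\rho\circ\iota$ on $\sR$. Put $\sW=\sR\cap\sF^q[\sF,\sF]$.

\begin{lemma}\label{lem:extend}
If $\epsilon_\theta$ is trivial on $\sW$, then $\theta$ extends to an $F$-valued character of $I$.
\end{lemma}
\begin{proof}
The restriction of $\epsilon_\theta$ to $\sR$ factors through a subgroup of the $\bbZ/q\bbZ$-module $\sF/\sF^q[\sF,\sF]$. It therefore extends to a homomorphism $\eta\colon\sF\to\mu_q$. The formula $(n,w)\mapsto\rho(n)\eta(w)\widehat P(w)$ defines a representation of $N\rtimes\sF$ over $F$. It is trivial on the elements $(\iota(w)^{-1},w)$ with $w\in\sR$, and these form the kernel of the surjection $N\rtimes\sF\to I$.
\end{proof}

Every $w\in\sW$ can be written as
\begin{equation}\label{eq:word}
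w=x^q[a_1,b_1]\cdots[a_g,b_g]\qquad\text{with }x,a_i,b_i\in\sF.
\end{equation}
By appending factors $[a,1]$, we can arrange that the $a_i$ generate $Q$ and that $g$ is any sufficiently large integer.

\begin{lemma}\label{lem:count}
Fix an expression \eqref{eq:word} in which the $a_i$ generate $Q$. Let $\nu(w)$ be the number of solutions of
\[
x'^{\,1+q}\,y'x'^{-1}y'^{-1}\,[a_1',b_1']\cdots[a_g',b_g']=1
\]
with $x'\in\iota(x)N$, $y'\in N$, $a_i'\in\iota(a_i)N$ and $b_i'\in\iota(b_i)N$. Then
\[
\nu(w)=|N|^{2g+1}\sum_\theta\theta(1)^{-2g}\epsilon_\theta(w),
\]
where $\theta$ runs through the $I$-invariant characters in $\Irr^\sigma(N)$.
\end{lemma}
\begin{proof}
In $\bbC[I]$ put $z_0=\sum x'^{\,1+q}y'x'^{-1}y'^{-1}$ and $z_i=\sum[a_i',b_i']$, where the sums run over the given cosets. These elements commute with $N$. Their product $z=z_0\cdots z_g$ lies in $\bbC[N]$, and its coefficient at $1$ is
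\begin{equation}\label{eq:fourier}
\nu(w)=\frac1{|N|}\sum_{\theta\in\Irr(N)}\theta(1)\theta(z).
\end{equation}

\emph{Step 1:} Only $I$-invariant characters contribute.

Let $e_\theta\in\bbC[N]$ be the central idempotent of $\theta$. Let $C$ be the sum of an $N$-conjugacy class inside a coset $aN$. Then $e_\theta C=Ce_\theta=(ae_\theta a^{-1})C$, so $e_\theta C=0$ unless $a$ fixes $\theta$. In
\[
z_i=\sum_{a_i'}a_i'\sum_{b_i'}b_i'a_i'^{-1}b_i'^{-1},
\]
the inner sum depends only on the $N$-class of $a_i'$. Hence $e_\theta z_i=0$ unless $\iota(a_i)$ fixes $\theta$. The $a_i$ generate $Q$, and the claim follows.

\medskip
\emph{Step 2:} The contribution of an $I$-invariant character $\theta$ of degree $d$.

Applying $\rho$ to the left-hand side of the equation in the lemma gives
\[
\kappa\,P(x')^{1+q}\rho(y')P(x')^{-1}\rho(y')^{-1}\prod_i[P(a_i'),P(b_i')].
\]
The scalar $\kappa$ is the same for all tuples, since the cocycle depends only on cosets. If $\theta\in\Irr^\sigma(N)$, then $\kappa=\epsilon_\theta(w)$. To see this, evaluate at $(\iota x,1,\iota a_i,\iota b_i)$ and use $\epsilon_\theta(x)^q=1$.

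For every coset $aN$ and every matrix $A$, Schur's orthogonality relations give
\[
\sum_{a'\in aN}P(a')AP(a')^{-1}=\frac{|N|}d\tr A,\qquad
\sum_{a'\in aN}\tr\bigl(P(a')^{-1}\bigr)P(a')=\frac{|N|}d.
\]
So each commutator sums to the scalar $(|N|/d)^2$, and
\[
\theta(z)=\kappa\Bigl(\frac{|N|}d\Bigr)^{2g+1}s,\qquad
s=\sum_{x'\in\iota(x)N}\tr\bigl(P(x')^{1+q}\bigr)\tr\bigl(P(x')^{-1}\bigr).
\]

Let $\theta\in\Irr^\sigma(N)$. Then $P(x')$ has $p$-power order and entries in $F$. Hence $\tr(P(x')^{1+q})=\sigma(\tr P(x'))=\tr P(x')$, and $s=|N|$.

Let $\theta^\sigma\neq\theta$. Write $P=c\tilde\rho$ on $\iota(x)N$, and let $\tilde\theta$ be the character of $\tilde\rho$. Then $s=c^q\sum_{x'}\tilde\theta^\sigma(x')\tilde\theta(x'^{-1})$. This vanishes, because matrix coefficients of the distinct irreducible representations $\theta^\sigma$ and $\theta$ of $N$ are orthogonal. Substituting in \eqref{eq:fourier} completes the proof.
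\end{proof}

For a pro-$p$ group $N$ and $s>0$, put
\[
Z_N(s)=\sum_{\theta\in\Irr^\sigma(N)}\theta(1)^{-s}\in[1,\infty].
\]

\begin{proposition}\label{prop:large}
Let $G$ be a pro-$p$ group and $N\normal_oG$. If $Z_N(s)=\infty$ for all $s$, then $N$ has a good character.
\end{proposition}
\begin{proof}
Call a subset of $\Irr^\sigma(N)$ \emph{large} if the sum of $\theta(1)^{-s}$ over it diverges for all $s$. A finite union of sets which are not large is not large. Among the finitely many groups $N\leq I\leq G$ whose set of invariant characters is large, choose a maximal one. Such groups exist, since $I=N$ qualifies.

Form $\sF$, $\sR$ and $\sW$ for $Q=I/N$. The group $\sR$ is finitely generated, so the image $B$ of $\sW$ in $\sR/\sR^q[\sR,\sR]$ is finite. Choose representatives $w\in\sW$ for the elements of $B$, including $w=1$. Write all of them in the form required by Lemma~\ref{lem:count}, with a common large $g$.

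Let $N'\normal_oG$ be contained in $N$, and apply the lemma to $N/N'\normal I/N'$. Each $\epsilon_\theta$ defines a character of $B$. Since $\nu(w)\geq0$ for every $w$, we have $\sum_w\nu(w)\geq\nu(1)$. Orthogonality of characters of $B$ turns this into
\[
|B|\sum_{\theta\colon\epsilon_\theta(\sW)=1}\theta(1)^{-2g}\ \geq\ \sum_\theta\theta(1)^{-2g},
\]
where $\theta$ runs through the $I$-invariant characters in $\Irr^\sigma(N/N')$.

Neither $B$ nor $g$ depends on $N'$. The right-hand side is unbounded as $N'$ shrinks, and $g$ may be taken arbitrarily large. By Lemma~\ref{lem:extend}, the characters in $\Irr^\sigma(N)$ which extend to $F$-valued characters of $I$ form a large set. By maximality of $I$, those with a strictly larger inertia group do not. So infinitely many characters are good.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}\,(b)}
By Lemma~\ref{lem:good}, some $N\normal_oG$ has no good character. By Proposition~\ref{prop:large}, $Z_N(2g)<\infty$ for some integer $g\geq1$.

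For a finite $p$-group $J$, Lemma~\ref{lem:count} with trivial $Q$ and $w=1$ shows that $|J|^{2g+1}Z_J(2g)$ is the number of solutions in $J$ of one fixed equation. A subgroup has at most as many solutions as the whole group. Applying this to the finite quotients of $N$ gives
\[
Z_K(2g)\leq|N:K|^{2g+1}Z_N(2g)\qquad\text{for all }K\leq_oN.
\]
The $p^{d(K)}$ characters of $K/\Phi(K)$ belong to $\Irr^\sigma(K)$, so $p^{d(K)}\leq Z_K(2g)$. An arbitrary open subgroup $K\leq G$ satisfies $d(K)\leq d(K\cap N)+\log_p|G:N|$. Hence there is a constant $C$ with
\[
d(K)\leq C\bigl(1+\log_p|G:K|\bigr)\qquad\text{for all }K\leq_oG.
\]
Every subgroup of index $p^i$ is maximal in a subgroup of index $p^{i-1}$, and the latter has at most $p^{Ci}$ maximal subgroups. The number of subgroups of index $p^n$ is therefore at most $p^{C(1+\dots+n)}\leq p^{Cn^2}$.\qed

\begin{thebibliography}{99}

\bibitem{BG} Y.~Barnea and R.~Guralnick, \emph{Subgroup growth in some pro-$p$ groups}, Proc. Amer. Math. Soc. \textbf{130} (2002), 653--659.

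\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Farber} M.~Farber, \emph{Geometry of growth: approximation theorems for $L^2$ invariants}, Math. Ann. \textbf{311} (1998), 335--375.

\bibitem{Isaacs} I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{JT} A.~Jaikin-Zapirain and J.~Tent, \emph{Finite $2$-groups with odd number of conjugacy classes}, arXiv:1611.09077.

\bibitem{Kionke} S.~Kionke, \emph{On $p$-adic limits of topological invariants}, arXiv:1811.00356. Numbering refers to the version of November 2018.

\bibitem{Ozaki} M.~Ozaki, \emph{On the $p$-adic limit of class numbers along a pro-$p$-extension}, arXiv:2306.08407.

\bibitem{Ritter} J.~Ritter, \emph{Ein Induktionssatz f\"ur rationale Charaktere von nilpotenten Gruppen}, J. Reine Angew. Math. \textbf{254} (1972), 133--151.

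\bibitem{Segal} G.~Segal, \emph{Permutation representations of finite $p$-groups}, Quart. J. Math. Oxford (2) \textbf{23} (1972), 375--381.

\bibitem{ShalevWreath} A.~Shalev, \emph{Characterization of $p$-adic analytic groups in terms of wreath products}, J. Algebra \textbf{145} (1992), 204--208.

\bibitem{ShalevGrowth} A.~Shalev, \emph{Growth functions, $p$-adic analytic groups, and groups of finite coclass}, J. London Math. Soc. (2) \textbf{46} (1992), 111--122.

\bibitem{Turaev} V.~Turaev, \emph{On certain enumeration problems in two-dimensional topology}, arXiv:0804.1489.

\bibitem{UY} J.~Ueki and H.~Yoshizaki, \emph{The $p$-adic limits of class numbers in $\bbZ_p$-towers}, arXiv:2210.06182.

\bibitem{Yamagishi} M.~Yamagishi, \emph{On the number of Galois $p$-extensions of a local field}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2373--2380.

\end{thebibliography}
\end{document}
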